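\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{setup}{Set up}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\class}[1]{\mathcal{#1}}

\begin{document}

\title[Gorenstein model structures of a duality pair]{A direct construction of the Gorenstein model structures of a duality pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillespie proved that a complete duality pair over a commutative ring determines Gorenstein injective, projective and flat model structures on the category of modules. We give a short direct proof. It uses no model structure or cotorsion pair on chain complexes, and the facts it needs about acyclic complexes are proved by elementary arguments. The proof works over any ring and assumes no closure under extensions.
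\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a simple and self-contained proof of the main theorem of~\cite{G}, which attaches three abelian model structures to a complete duality pair $(\class{L},\class{A})$.

Let $R$ be a ring, and write $M^+=\Hom_{\mathbb Z}(M,\mathbb{Q/Z})$. A duality pair here consists of a class $\class{L}$ of left modules and a class $\class{A}$ of right modules which are exchanged by $M\mapsto M^+$; the axioms are in Definition~\ref{def-pair}. The setting of~\cite{G} is that of commutative rings, where the sides can be ignored. The modules to be studied are the following.

\begin{definition}\label{def-gorenstein}
A module is called
\begin{enumerate}
\item \textbf{Gorenstein $(\class{L},\class{A})$-injective} if it is a cycle module of an exact complex $I$ of injective right modules with $\Hom_R(A,I)$ exact for every $A\in\class{A}$;
\item \textbf{Gorenstein $(\class{L},\class{A})$-projective} if it is a cycle module of an exact complex $P$ of projective left modules with $\Hom_R(P,L)$ exact for every $L\in\class{L}$;
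\item \textbf{Gorenstein $(\class{L},\class{A})$-flat} if it is a cycle module of an exact complex $F$ of flat left modules with $A\otimes_RF$ exact for every $A\in\class{A}$.
\end{enumerate}
These three classes are denoted by $\class{GI}$, $\class{GP}$ and $\class{GF}$.
\end{definition}

\begin{theorem}\label{thm-main}
Let $(\class{L},\class{A})$ be a complete, or just semi-complete, duality pair over $R$. The following cofibrantly generated abelian model structures exist.
\begin{enumerate}
\item One on right modules, in which all modules are cofibrant, $\class{GI}$ is the class of fibrant objects, and the injective modules are the trivially fibrant objects.
\item One on left modules, in which all modules are fibrant, $\class{GP}$ is the class of cofibrant objects, and the projective modules are the trivially cofibrant objects.
\item One on left modules, in which $\class{GF}$ is the class of cofibrant objects, the flat modules are the trivially cofibrant objects, and the cotorsion modules are the fibrant objects. It has the same trivial objects as the one in \textup{(2)}.
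\end{enumerate}
\end{theorem}

In~\cite{G}, part (3) is proved assuming that $\class{GF}$ is closed under extensions. Here that property is a consequence. The added generality is not new: the theorem in this form is due to Gillespie and Iacob~\cite{GI}. Our contribution is the proof.

The proof in~\cite{G} first builds two model structures on chain complexes, using Bravo--Gillespie--Hovey~\cite{BGH}, and then transfers them to modules. It also relies on the comparison of two kinds of acyclicity in~\cite[Theorem~A.6]{BGH}, on Neeman's theorem~\cite[Theorem~8.6]{N}, on a cotorsion pair from~\cite{EIP}, and on separately proved closure properties of Gorenstein modules. The treatment in~\cite{GI} extends the methods of~\cite{BGH}. The approach of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{SS}, on which the relative theory in~\cite{EIP} draws, uses stationary modules and singular compactness. Most recently, Estrada and Gillespie~\cite{EG} treated the injective case in Grothendieck categories, by combining accessible categories with model structures on complexes.

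None of these results is used below. We quote only the general facts listed in Section~\ref{sec-pairs}, and each part of the theorem then comes from one construction.
\begin{itemize}
\item For (1), we close a set of test modules under syzygies and cosyzygies. The right $\Ext$-orthogonal of the resulting set is $\class{GI}$.
\item For (2), we observe that in a complex of free modules which is exact after tensoring with every $A\in\class{A}$, the support of a cycle controls the support of a chain bounding it, \emph{uniformly in $A$}. This gives both the comparison of acyclicities and a cogenerating set. No pure-injective resolution or null-homotopy theorem is needed.
\item For (3), we apply a mapping cone construction countably many times. The model structure is then obtained formally from (2).
\end{itemize}

Several ideas have earlier sources. The uniform bound is a Mittag-Leffler condition, and the product argument that proves it is a familiar one; compare~\cite{AH}, \cite{SS} and~\cite[\S3]{CS}. Filtering a complex of free modules by small subcomplexes appears in~\cite[Appendix~A]{BGH}; see also~\cite{C}. Building a complete resolution one step at a time inside an $\Ext$-orthogonal class is done in~\cite{EEG} and~\cite[\S3]{CS}. Lemma~\ref{lem-cones} is the part of Neeman's work~\cite{N} that we need, and its proof uses his way of applying Lazard's theorem; see~\cite{FH} for another treatment. We use that lemma as in~\cite[\S5]{G}, and the resulting description of $\class{GF}$ is modelled on~\cite[\S4]{SS}.

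\section{Duality pairs and cotorsion pairs}\label{sec-pairs}

Classes of modules are closed under isomorphism, differentials lower degree, and $\kappa=|R|+\aleph_0$. We write $\class{M}^\perp$ and ${}^\perp\class{M}$ for the orthogonals of a class $\class{M}$ with respect to $\Ext^1_R$. A class is \emph{thick} if it is closed under summands and has the two-out-of-three property for short exact sequences.

We use the basic properties of purity freely; see~\cite[\S5.3]{EJ}. In particular, $M\to M^{++}$ is a pure embedding, $(-)^+$ turns pure exact sequences into split ones, and every element of a module lies in a pure submodule of cardinality at most $\kappa$. The other results we quote are these.

\begin{enumerate}
\item[(F1)] (Eklof's lemma, \cite{ET}.) If $M$ is the union of a continuous chain $(M_\alpha)$ with $M_0=0$ and all $M_{\alpha+1}/M_\alpha\in{}^\perp N$, then $M\in{}^\perp N$.
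\item[(F2)] (Eklof--Trlifaj, \cite{ET}.) For a set $S$, the cotorsion pair $({}^\perp(S^\perp),S^\perp)$ \emph{cogenerated by} $S$ is complete. That is, every module $M$ fits in exact sequences $0\to M\to Y\to X\to0$ and $0\to Y'\to X'\to M\to0$ with $X,X'\in{}^\perp(S^\perp)$ and $Y,Y'\in S^\perp$.
\item[(F3)] (Hovey, \cite[Theorem~2.2 and \S6]{H}.) Suppose $\class{W}$ is thick and $(\class{Q}\cap\class{W},\class{R})$ and $(\class{Q},\class{W}\cap\class{R})$ are cotorsion pairs, each cogenerated by a set. Then $\class{Q}$, $\class{W}$ and $\class{R}$ are the cofibrant, trivial and fibrant objects of a cofibrantly generated abelian model structure.
\item[(F4)] (Bican--El Bashir--Enochs, \cite{BEE}.) The flat modules $\class{F}$ and the cotorsion modules $\class{C}=\class{F}^\perp$ form a cotorsion pair cogenerated by a set.
\item[(F5)] (Lazard, \cite{L}.) Every map from a finitely presented module to a flat module factors through a finitely generated free module.
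\end{enumerate}

\begin{definition}[\cite{HJ,G,GI}]\label{def-pair}
A \textbf{semi-complete duality pair} $(\class{L},\class{A})$ consists of a class $\class{L}$ of left modules and a class $\class{A}$ of right modules such that:
\begin{enumerate}
\item $L\in\class{L}$ if and only if $L^+\in\class{A}$, and $A\in\class{A}$ if and only if $A^+\in\class{L}$;
\item both classes are closed under summands and finite direct sums;
\item $\class{L}$ contains $R$ and is closed under coproducts.
\end{enumerate}
It is \textbf{complete} if $\class{L}$ is also closed under extensions.
\end{definition}

\begin{setup}
A semi-complete duality pair $(\class{L},\class{A})$ is fixed for the rest of the paper.
\end{setup}

The next lemma is well known (see~\cite{HJ,G}), and we include its proof.

\begin{lemma}\label{lem-closure}
\begin{enumerate}
\item $\class{L}$ and $\class{A}$ are closed under pure submodules and pure quotients.
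\item $\class{L}$ contains the flat modules, and $\class{A}$ contains the injective modules.
\item $\class{A}$ is closed under products.
\item There is a set $T\subseteq\class{A}$ with $T^\perp=\class{A}^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $N\subseteq M$ is pure, then $M^+\cong N^+\oplus(M/N)^+$.

(2) A flat module is a pure quotient of a free one. If $E$ is injective, a surjection from a free module $F$ onto $E^+$ gives a split embedding $E\subseteq E^{++}\subseteq F^+$, and $F^+\in\class{A}$.

(3) If all $A_i\in\class{A}$, then $\prod A_i$ is pure in $\prod A_i^{++}\cong(\bigoplus A_i^+)^+\in\class{A}$.

(4) Let $T$ represent the members of $\class{A}$ of cardinality at most $\kappa$. Write $A\in\class{A}$ as the union of a continuous chain of pure submodules $A_\alpha$, starting at $0$, by choosing $A_{\alpha+1}/A_\alpha$ to be a nonzero pure submodule of $A/A_\alpha$ of cardinality at most $\kappa$. These factors lie in $\class{A}$ by (1). Now apply (F1).
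\end{proof}

\section{Duality pairs and acyclic complexes}\label{sec-acyclic}

This section contains the facts about complexes of projectives needed for part (2) of Theorem~\ref{thm-main}. They come from the uniform bound in Lemma~\ref{lem-uniform}.

\begin{definition}
Let $\class{M}$ be a class of right modules. A complex $P$ of left modules is \textbf{$\class{M}$-acyclic} if $M\otimes_RP$ is exact for all $M\in\class{M}$. A \textbf{based complex} is a complex $P$ of free modules with a chosen basis $B_n$ of each $P_n$. A \textbf{based subcomplex} is a subcomplex spanned by basis elements. An element of $M\otimes_RP_n$ is \textbf{supported on} $X\subseteq B_n$ if it has the form $\sum_{x\in X}m_x\otimes x$.
\end{definition}

If $P'\subseteq P$ is a based subcomplex, then $P/P'$ is based and the inclusion is degreewise split. So if two of $P'$, $P$ and $P/P'$ are $\class{M}$-acyclic, the third is too.

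\begin{lemma}\label{lem-uniform}
Let $P$ be an $\class{A}$-acyclic based complex. For each finite $X\subseteq B_n$ there is a finite $X^*\subseteq B_{n+1}$ such that, for all $A\in\class{A}$, every cycle of $A\otimes_RP$ supported on $X$ is the boundary of an element supported on $X^*$.
\end{lemma}

\begin{proof}
Suppose not. For each finite $Y\subseteq B_{n+1}$ choose $A_Y\in\class{A}$ and a cycle $z_Y$ of $A_Y\otimes_RP$, supported on $X$, which is not the boundary of an element supported on $Y$. Put $A=\prod_YA_Y\in\class{A}$. As $X$ is finite, the $z_Y$ are the components of an element $z\in A\otimes_RP_n$. All components of $dz$ vanish and $P_{n-1}$ is free, so $dz=0$. Hence $z=dw$, and $w$ is supported on some finite $Y$. Projecting to $A_Y$ contradicts the choice of $z_Y$.
\end{proof}

\begin{lemma}\label{lem-small}
Let $P\neq0$ be an $\class{A}$-acyclic based complex.
\begin{enumerate}
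\item $P$ has a nonzero $\class{A}$-acyclic based subcomplex with countably many basis elements.
\item If $P$ is exact, it has a nonzero exact $\class{A}$-acyclic based subcomplex with at most $\kappa$ basis elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with one basis element and enlarge the set in $\omega$ steps. At each step, add the support of $dx$ for each $x$ already chosen, and add $X^*$ for each finite set $X$ of chosen elements of one degree. The union is countable and spans a subcomplex, which is $\class{A}$-acyclic by Lemma~\ref{lem-uniform}. For (2), at each step also take every cycle of $P$ supported on the chosen elements, and add the support of one preimage of it under $d$. There are at most $\kappa$ such cycles.
\end{proof}

We pass from small complexes to arbitrary ones by a form of Eklof's lemma.

\begin{lemma}\label{lem-zorn}
Let $\class{M}$ be a class of right modules and $V$ a left module. Suppose every nonzero $\class{M}$-acyclic based complex has a nonzero $\class{M}$-acyclic based subcomplex $Q$ with $\Hom_R(Q,V)$ exact. Then $\Hom_R(P,V)$ is exact for every $\class{M}$-acyclic complex $P$ of projectives.
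\end{lemma}

\begin{proof}
By the Eilenberg swindle there is a free module $G$ with all $P_n\oplus G$ free. After adding to $P$ a contractible complex $G\xrightarrow{1}G$ in every position, we may assume that $P$ is based.

Let $f\colon P_n\to V$ satisfy $fd=0$. Consider pairs $(P',g)$, where $P'$ is an $\class{M}$-acyclic based subcomplex and $g\colon P'_{n-1}\to V$ satisfies $gd=f$ on $P'_n$. Directed unions preserve $\class{M}$-acyclicity, so Zorn's lemma gives a pair that is maximal under extension. Extend its map $g$ to $P_{n-1}$. Then $f-gd$ is a cocycle on the $\class{M}$-acyclic based complex $P/P'$. If $P'\neq P$, the hypothesis gives a nonzero $\class{M}$-acyclic based subcomplex $P''/P'$ on which this cocycle is a coboundary $hd$. Then $(P'',g+h)$ is a larger pair. So $P'=P$ and $f=gd$.
\end{proof}

We can now give a direct proof of the comparison first obtained in~\cite[Theorem~A.6]{BGH}.

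\begin{theorem}\label{thm-compare}
A complex $P$ of projectives is $\class{A}$-acyclic if and only if $\Hom_R(P,L)$ is exact for all $L\in\class{L}$.
\end{theorem}

\begin{proof}
The ``if'' part follows from $(A\otimes_RP)^+\cong\Hom_R(P,A^+)$. For the converse, fix $L\in\class{L}$. By Lemmas~\ref{lem-small}(1) and~\ref{lem-zorn} we may assume that $P$ is based, with countably many basis elements. We first dualize Lemma~\ref{lem-uniform}.

\smallskip
\noindent$(*)$ \emph{If $X\subseteq B_n$ is finite and $f\colon P_n\to L$ satisfies $fd=0$ on $X^*$, then $f=gd$ on $X$ for some $g\colon P_{n-1}\to L$.}
\smallskip

Pair $L^+\otimes_RP$ with $\Hom_R(P,L)$ by $\langle\chi\otimes p,f\rangle=\chi(f(p))$. If $(*)$ fails, some character of $L^X$ kills all the restrictions $gd|_X$ but not $f|_X$. This character is an element $z\in L^+\otimes_RP_n$ supported on $X$, with $\langle z,f\rangle\neq0$ and $\langle dz,g\rangle=\langle z,gd\rangle=0$ for all $g$. Since $P_{n-1}$ is free, $dz=0$. Since $L^+\in\class{A}$, we have $z=dw$ with $w$ supported on $X^*$. Then $\langle z,f\rangle=\langle w,fd\rangle=0$, a contradiction. This proves $(*)$.

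Now let $f\colon P_n\to L$ satisfy $fd=0$. Write $B_{n-1}=\bigcup Y_i$ and $B_n=\bigcup X_i$ as unions of increasing sequences of finite sets, with $Y_i^*\subseteq X_i$. By $(*)$ there are maps $g_i\colon P_{n-1}\to L$ with $g_id=f$ on $X_i$. As $(g_{i+1}-g_i)d$ vanishes on $Y_i^*$, another use of $(*)$ shows that $g_{i+1}-g_i$ agrees on $Y_i$ with a coboundary. Subtracting that coboundary from $g_{i+1}$ does not change $g_{i+1}d$. Doing so for $i=1,2,\dots$ in turn, we arrange that $g_{i+1}=g_i$ on $Y_i$. The $g_i$ are then eventually constant on each element of $P_{n-1}$, and their limit $g$ satisfies $gd=f$.
\end{proof}

\section{Gorenstein injective and projective modules relative to a duality pair}\label{sec-gorenstein}

Put $\class{W}={}^\perp\class{GI}$ and $\class{V}=\class{GP}^\perp$. For an exact complex $I$ of injectives, $\Hom_R(W,I)$ is exact if and only if $\Ext^1_R(W,Z_nI)=0$ for all $n$. Dually, for an exact complex $P$ of projectives, $\Hom_R(P,V)$ is exact if and only if $\Ext^1_R(Z_nP,V)=0$ for all $n$. We use these two observations throughout.

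\begin{lemma}\label{lem-thick}
The classes $\class{W}$ and $\class{V}$ are thick, and both contain all projective and all injective modules. Moreover $\class{A}\subseteq\class{W}$ and $\class{L}\subseteq\class{V}$.
\end{lemma}

\begin{proof}
A module $W$ lies in $\class{W}$ exactly when $\Hom_R(W,I)$ is exact for all $I$ as in Definition~\ref{def-gorenstein}(1). This holds for members of $\class{A}$, hence for injectives, and it holds for projectives. Each $\Hom_R(-,I)$ takes short exact sequences to short exact sequences of complexes, so $\class{W}$ is thick. The argument for $\class{V}$ is dual.
\end{proof}

The next theorem is part (1) of Theorem~\ref{thm-main}. It does not depend on Section~\ref{sec-acyclic}.

\begin{theorem}\label{thm-inj}
The pair $(\class{W},\class{GI})$ is a cotorsion pair cogenerated by a set, and $\class{W}\cap\class{GI}$ is the class of injectives. Hence $(\mathrm{All},\class{W},\class{GI})$ is a cofibrantly generated abelian model structure.
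\end{theorem}

\begin{proof}
Take $T$ from Lemma~\ref{lem-closure}(4). Enlarge $T\cup\{R\}$, in $\omega$ steps, to a set $S$ which contains a syzygy $\Omega N$ and a cosyzygy $E(N)/N$ of each of its members $N$. Here $E(N)$ is an injective hull. Lemma~\ref{lem-thick} gives $S\subseteq\class{W}$, so $\class{GI}\subseteq S^\perp$. Also $S^\perp\subseteq\class{A}^\perp$.

Let $M\in S^\perp$. Then $E(M)/M\in S^\perp$, because for $N\in S$ we have
\[
\Ext^1_R(N,E(M)/M)\cong\Ext^2_R(N,M)\cong\Ext^1_R(\Omega N,M)=0.
\]
Next, every map $u\colon N\to M$ with $N\in S$ extends to $E_u=E(N)$, since $E(N)/N\in S$. Together these extensions give a map $\bigoplus_uE_u\to M$. The module $\prod_uE_u/\bigoplus_uE_u$ is a pure quotient of an injective, so it lies in $\class{A}$. Our map therefore extends to $p\colon\prod_uE_u\to M$. By construction $\Hom_R(N,p)$ is onto for all $N\in S$. Since $R\in S$, the map $p$ is onto, and since its domain is injective, $\ker p\in S^\perp$.

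Repeating these two steps makes $M$ a cycle module of an exact complex of injectives with all cycle modules in $S^\perp\subseteq\class{A}^\perp$. So $M\in\class{GI}$, and we have proved $\class{GI}=S^\perp$.

Injective modules lie in $\class{W}\cap S^\perp$. Conversely, if $M\in\class{W}\cap\class{GI}$, then $E(M)/M\in\class{W}$, so $M\subseteq E(M)$ splits. Finally, $(\mathrm{All},\mathrm{Inj})$ is cogenerated by a set by Baer's criterion, and (F3) applies.
\end{proof}

Here is part (2) of Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-proj}
The pair $(\class{GP},\class{V})$ is a cotorsion pair cogenerated by a set, and $\class{GP}\cap\class{V}$ is the class of projectives. Hence $(\class{GP},\class{V},\mathrm{All})$ is a cofibrantly generated abelian model structure.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-compare}, $\class{GP}$ consists of the cycle modules of the exact $\class{A}$-acyclic complexes of projectives. Let $S\subseteq\class{GP}$ be a set representing the cycle modules of those which are based with at most $\kappa$ basis elements. If $V\in S^\perp$, then Lemma~\ref{lem-small}(2) verifies the hypothesis of Lemma~\ref{lem-zorn} for $\class{M}=\class{A}\cup\{R\}$, and so $V\in\class{V}$. Thus $\class{V}=S^\perp$, and $({}^\perp\class{V},\class{V})$ is complete by (F2).

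If $M\in{}^\perp\class{V}\cap\class{V}$, then $\Omega M\in\class{V}$ by Lemma~\ref{lem-thick}, so a projective presentation of $M$ splits. Thus ${}^\perp\class{V}\cap\class{V}$ is the class of projectives.

Now let $M\in{}^\perp\class{V}$. Then $\Omega M\in{}^\perp\class{V}$, because $\Ext^1_R(\Omega M,V)\cong\Ext^1_R(M,E(V)/V)$ and $E(V)/V\in\class{V}$ for $V\in\class{V}$. Completeness gives $0\to M\to V\to M'\to0$ with $V\in\class{V}$ and $M'\in{}^\perp\class{V}$. Here $V$ also lies in ${}^\perp\class{V}$, so it is projective. Repeating these two steps makes $M$ a cycle module of an exact complex of projectives with all cycle modules in ${}^\perp\class{V}\subseteq{}^\perp\class{L}$. So ${}^\perp\class{V}=\class{GP}$. Since $(\mathrm{Proj},\mathrm{All})$ is cogenerated by $\{R\}$, (F3) applies.
\end{proof}

\section{Gorenstein flat modules relative to a duality pair}\label{sec-flat}

We deduce part (3) of Theorem~\ref{thm-main} from part (2). The link is the following construction.

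\begin{lemma}\label{lem-cones}
Every complex $F$ of flat modules embeds, split in each degree, in an exact complex $\widehat F$ with flat cycle modules such that $\widehat F/F$ is a complex of free modules.
\end{lemma}

\begin{proof}
Let $u\colon N\to Z_nF$ be a map with $N$ finitely presented. By (F5) it factors as $N\to Q_n\to F_n$ with $Q_n$ finitely generated free. The differential of $F$ induces a map from the finitely presented module $\operatorname{coker}(N\to Q_n)$ to $Z_{n-1}F$, which we factor through a module $Q_{n-1}$ in the same way. Continuing gives a complex $Q^u=(0\to Q_n\to Q_{n-1}\to\cdots)$ of free modules and a chain map $Q^u\to F$, such that $u$ factors through $Z_nQ^u$.

Let $F^1\supseteq F$ be the mapping cone of $\bigoplus_uQ^u\to F$. The sum runs over all $n$ and all $u$, with $N$ in a set of representatives of the finitely presented modules. Each $F^1_m$ is the direct sum of $F_m$ and a free module. Each $u$ lifts along $d\colon F^1_{n+1}\to Z_nF^1$, through the summand $Q^u_n$ of $F^1_{n+1}$.

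Iterate to get $F\subseteq F^1\subseteq F^2\subseteq\cdots$, and let $\widehat F$ be the union. A map from a finitely presented module to $Z_n\widehat F$ lands in some $Z_nF^i$, so it lifts to $\widehat F_{n+1}$. Thus $\widehat F_{n+1}\to Z_n\widehat F$ is a pure epimorphism. Hence $\widehat F$ is exact, and $Z_n\widehat F$ is flat because $\widehat F_{n+1}$ is.
\end{proof}

Recall that $\class{F}$ and $\class{C}$ denote the flat and the cotorsion modules.

\begin{theorem}\label{thm-flat}
The pair $(\class{GF},\class{V}\cap\class{C})$ is a cotorsion pair cogenerated by a set, and $\class{GF}\cap\class{V}=\class{F}$. Hence $\class{GF}$ is closed under extensions, and $(\class{GF},\class{V},\class{C})$ is a cofibrantly generated abelian model structure.
\end{theorem}

\begin{proof}
Put $\class{G}={}^\perp(\class{V}\cap\class{C})$. The union of the sets given by Theorem~\ref{thm-proj} and (F4) cogenerates the cotorsion pair $(\class{G},\class{V}\cap\class{C})$, and $\class{G}$ contains $\class{GP}$ and $\class{F}$. By (F3) and (F4), it suffices to prove that $\class{G}\cap\class{V}=\class{F}$ and $\class{G}=\class{GF}$.

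\smallskip
\emph{Proof that $\class{G}\cap\class{V}=\class{F}$.} We have $\class{F}\subseteq\class{L}\subseteq\class{V}$. Conversely, for $M\in\class{G}\cap\class{V}$ choose $0\to C\to F\to M\to0$ with $F$ flat and $C$ cotorsion. Thickness gives $C\in\class{V}\cap\class{C}$, so the sequence splits and $M$ is flat.

\smallskip
\emph{Proof that $\class{G}\subseteq\class{GF}$.} For $M\in\class{G}$ choose $0\to M\to V\to Z_0P\to0$, with $V\in\class{V}$ and $P$ an exact $\class{A}$-acyclic complex of projectives. Then $V\in\class{G}\cap\class{V}$ is flat. A free resolution of $M$, followed by $V$, is therefore a flat resolution of $Z_0P$. Substitute it for the resolution $\cdots\to P_2\to P_1$ in $P$. This does not change the homology of $A\otimes_RP$, since either resolution computes $\Tor^R_*(A,Z_0P)$. We obtain an exact $\class{A}$-acyclic complex of flat modules having $M$ as a cycle module.

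\smallskip
\emph{Proof that $\class{GF}\subseteq\class{G}$.} Let $M=Z_0F$ with $F$ an exact $\class{A}$-acyclic complex of flat modules. Take $\widehat F$ from Lemma~\ref{lem-cones} and put $P=\widehat F/F$. Being exact with flat cycle modules, $\widehat F$ is $\class{A}$-acyclic. So $P$ is exact and $\class{A}$-acyclic, and its cycle modules lie in $\class{GP}$ by Theorem~\ref{thm-compare}. As $F$ is exact, we have an exact sequence
\[
0\to M\to Z_0\widehat F\to Z_0P\to0.
\]
For $Y\in\class{V}\cap\class{C}$, both $\Ext^1_R(Z_0\widehat F,Y)$ and $\Ext^2_R(Z_0P,Y)\cong\Ext^1_R(Z_1P,Y)$ vanish. Therefore $\Ext^1_R(M,Y)=0$.
\end{proof}

Theorems~\ref{thm-inj}, \ref{thm-proj} and~\ref{thm-flat} together prove Theorem~\ref{thm-main}.

\end{document}
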